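\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[theo]{Remark}
\renewcommand{\qedsymbol}{Q.E.D.}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\wind}{wind}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\reta}{\overline{\eta}}
\newcommand{\ve}{\varepsilon}
\newcommand{\subhead}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}

\begin{document}

\title{A Short Proof of the Toeplitz Index Theorem\\
on Odd Dimensional Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

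\begin{abstract}
We give a short proof of the Dai-Zhang index theorem for Toeplitz operators
on odd dimensional spin manifolds with boundary, including its integer term.
The collar of the manifold is exchanged, by a rotation, with the collar of
the cylinder that carries the invariant of $\eta$ type. The $\eta$-invariant
then has to be varied only away from the boundary, and the Maslov triple index
appears as the spectral flow of the rotation. The proof uses no gluing formula
and no heat kernel analysis at the boundary.
\end{abstract}

\section{Introduction}

Let $M$ be a closed spin Riemannian manifold of odd dimension, and let $D$ be
its Dirac operator twisted by a Hermitian bundle $E$. A smooth map
$g:M\to U(N)$ represents a class in $K^{-1}(M)$. Its compression to the
nonnegative spectral subspace of $D$ is a Fredholm operator, the Toeplitz
operator $T^E_g$, and (cf.\ \cite{BD})
\begin{equation}\label{closed}
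\ind T^E_g=-\left\langle \widehat A(TM)\ch(E)\ch(g),[M]\right\rangle .
\end{equation}
One can prove \eqref{closed} by writing the index as the spectral flow from
$D$ to $gDg^{-1}$ and computing this spectral flow from the variation of the
$\eta$-invariant (cf.\ \cite{BW,G}).

Now let $M$ have a boundary $X$, and impose a self-adjoint boundary condition
$P$ of Atiyah-Patodi-Singer type \cite{APS}. The case $g|_X={\rm Id}$ goes
back to Douglas and Wojciechowski \cite{DW}. For general $g$, Dai and Zhang
\cite[Theorem 2.3]{DZ} showed that the index formula has two further terms.
One is an invariant $\reta(X,g)$ of $\eta$ type, defined on the cylinder
$Z=[0,1]\times X$. The other is a Maslov triple index in the sense of Kirk and
Lesch \cite{KL}.

The proof in \cite{DZ} uses Grubb's heat trace expansions \cite{Gr}, a
parametrix at the boundary, and an extension of Nicolaescu's splitting formula
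for spectral flow \cite{N}. Its central ingredient is the exact gluing formula
for $\eta$-invariants \cite[Theorem 7.7]{KL}, which rests in turn on the work
of Scott-Wojciechowski \cite{SW} and Br\"uning-Lesch \cite{BL}. Lim and Wang
\cite{LW} obtained an equivariant version by the same method. Xie \cite{X}
proved a related formula in the $b$-calculus, assuming that the boundary
operator is invertible and has small commutator with $g$, and used the
Dai-Zhang theorem to compare the boundary terms mod ${\bf Z}$. We know of no
other proof of the full theorem.

Here we give a proof that needs none of these ingredients. We work on the
disjoint union $Z\sqcup M$ and rotate the two collars into each other. This
moves the boundary condition $gPg^{-1}$ from $Z$ to $M$, and leaves on $Z$ an
operator with symmetric spectrum. A change of connection in the interior of
$M$ then brings the operator on $M$ back to a conjugate of the original one.
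Both steps are bounded perturbations supported away from the boundary, so the
$\eta$-invariant varies as on a closed manifold, and the $\eta$-invariants of
$M$ cancel. The spectral flow that accumulates is a sum of three terms: the
correction in the definition of $\reta(X,g)$, the Toeplitz index, and the
spectral flow of the rotation. On the unitaries that describe boundary
conditions, the rotation is the homotopy from $F_1\oplus F_2$ to
$1\oplus F_1F_2$ of Whitehead's lemma. Its winding number is the triple index.

The rotation of two necks is due to Bunke \cite{Bu} (see also \cite{DF}), who
used it to prove a gluing formula whose integer term is the index of a pair of
projections. Rotating boundary conditions also occur in \cite{BL}. We take the
truncated $\eta$-invariant from Getzler \cite{G}, and the use of finite
propagation speed from Cheeger, Gromov and Taylor \cite{CGT}. Lemma
\ref{index} is well known, and Lemma \ref{maslov} is a case of the principle
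that spectral flow equals Maslov index (\cite{N,BoF},
\cite[Theorem 7.5]{KL}); we prove both. Our contribution is the arrangement
just described and the direct identification of the spectral flow of the
rotation with the triple index. Apart from elementary spectral theory, the
proof quotes three classical facts, stated below as (A), (B) and (C).

Section 2 contains the definitions and the statement. Section 3 treats bounded
perturbations. In Section 4 we introduce the rotation and prove the theorem for
$g$ of product type near the boundary. Section 5 removes this assumption and
adds some remarks.

\section{The index theorem of Dai and Zhang}

We define the Toeplitz operator in a), the invariant of $\eta$ type in b), and
the triple index in c). The theorem is stated in d).

\subhead{a). Boundary conditions and Toeplitz operators}

Let $M$ be a compact oriented spin Riemannian manifold of dimension $2n+1$
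with boundary $X$. Let $E$ be a Hermitian bundle with a Hermitian connection
$\nabla^E$. The metrics and $\nabla^E$ are assumed to be products over a
collar $[0,1)\times X$, with normal coordinate $x$. Let $D$ be the Dirac
operator on $S(TM)\otimes E\otimes{\bf C}^N$. We write $i=\sqrt{-1}$ and use
the convention $i^{n+1}c(e_1)\cdots c(e_{2n+1})=1$ for oriented orthonormal
frames. On the collar,
\[
D=\gamma\left(\partial_x+D_X\right),\qquad \gamma=c(\partial_x),\qquad
\gamma^*=\gamma^{-1}=-\gamma,\qquad \gamma D_X=-D_X\gamma .
\]
The same expression defines $D$ on $Z=[0,1]\times X$.

Let $\cH$ be the space of $L^2$ sections over $X$. Fix a Lagrangian subspace
$L\subset\ker D_X$, that is, $\gamma L=L^\perp\cap\ker D_X$. Let $P$ be the
orthogonal projection of $\cH$ onto the sum of $L$ and the positive
eigenspaces of $D_X$. Then $P$ commutes with $D_X$, and
$\gamma P\gamma^*=1-P$. Call an orthogonal projection $B$ of $\cH$
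{\em admissible} if $\gamma B\gamma^*=1-B$ and $B-P$ is pseudodifferential of
order $-1$. We use two facts from the theory of elliptic boundary problems
(\cite{BW}, \cite[Section 2]{KL}).

\begin{itemize}
\item[(A)] Let $B$ be admissible. Then $D$ is self-adjoint on the $H^1$
sections over $M$ with $B(u|_X)=0$. It is also self-adjoint on the $H^1$
sections over $Z$ with $B(u|_{x=0})=0$ and $(1-P)(u|_{x=1})=0$. We denote
these operators by $D_M(B)$ and $D_Z(B)$.

\item[(B)] The Calder\'on projection $\cP_M$, which projects orthogonally onto
the closure of the boundary values of solutions of $Du=0$ on $M$, is
admissible. If $M$ has no closed component, then $D_M(\cP_M)$ is invertible,
and the Poisson operator, which sends $f\in\im\cP_M$ to the solution with
boundary value $f$, is injective and bounded from $L^2$ to $L^2$ and from
$H^{1/2}$ to $H^1$.
\end{itemize}

The domains in (A) are closed in $H^1$, so the graph norm is equivalent to the
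$H^1$ norm. By the min-max principle, these operators have discrete spectrum,
with $O(\Lambda^{2n+1})$ eigenvalues in $[-\Lambda,\Lambda]$.

Let $g:M\to U(N)$ be smooth, and put
\[
Q=gPg^{-1},\qquad \beta=g\,d(g^{-1}).
\]
The projection $Q$ is admissible, since $g$ commutes with $\gamma$ and with
the principal symbol of $P$. Moreover,
\begin{equation}\label{conj}
gD_M(P)g^{-1}=D_M(Q)+c(\beta).
\end{equation}
For a self-adjoint operator $A$, write $\Pi(A)=1_{[0,\infty)}(A)$. The
Toeplitz operator of \cite[Definition 2.1]{DZ} is
\[
T^E_g(L)=\Pi(D_M(Q))\,g:\ \im\Pi(D_M(P))\longrightarrow\im\Pi(D_M(Q)).
\]

\subhead{b). Spectral flow and the invariant of $\eta$ type}

Let $A$ be self-adjoint with compact resolvent, and let $V$ be bounded and
self-adjoint. By Rellich's theorem \cite[Theorem VII.3.9]{K}, the operators
$A+tV$ have orthonormal bases of eigenvectors $\varphi_k(t)$, with eigenvalues
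$\lambda_k(t)$, that are analytic in $t$. One has
$\lambda_k'=\langle V\varphi_k,\varphi_k\rangle$, so $|\lambda_k'|\le\|V\|$.
The spectral flow is the finite sum
\[
\sfl(A,A+V)=\sum_k\left(1_{[0,\infty)}(\lambda_k(1))
-1_{[0,\infty)}(\lambda_k(0))\right).
\]

Let $\psi=\psi(x)$ be a cut off function which is $1$ near $x=0$ and vanishes
for $x\ge a$, where $a<1$. On $Z$, let $g$ and $\beta$ be pulled back from
$X$. Set
\[
D^\psi_Z(Q)=D_Z(Q)+\psi c(\beta),\qquad D^\psi_M(Q)=D_M(Q)+\psi c(\beta).
\]
The function $\eta(A,s)=\sum_{\lambda_k\neq0}{\rm sgn}(\lambda_k)|\lambda_k|^{-s}$
of $A=D^\psi_Z(Q)$ has a meromorphic continuation which is regular at $s=0$
\cite{DW,Mu}. With $\reta(A)=\frac12(\eta(A,0)+\dim\ker A)$, define
\begin{equation}\label{eta}
\reta(X,g)=\reta\big(D^\psi_Z(Q)\big)-\sfl\big(D_Z(Q),D^\psi_Z(Q)\big).
\end{equation}
This is \cite[Definition 2.2]{DZ} conjugated by $g$. Indeed,
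\[
g^{-1}\big(D+s\psi c(\beta)\big)g=D+(1-s\psi)g^{-1}[D,g],
\]
and the boundary conditions $Q$ and $1-P$ become $P$ and $1-g^{-1}Pg$.

\subhead{c). The Maslov triple index}

We follow \cite[Section 6]{KL}. Let $F$ be a norm continuous path of unitaries
with $F-1$ compact. Its winding number $\wind(F)$ is the net number of
eigenvalues that cross $e^{i(\pi+0)}$ counterclockwise. It is additive under
concatenation and direct sums, invariant under homotopies with fixed
endpoints, and zero if $-1$ is never an eigenvalue.

Let $\cH_\pm$ be the $\pm i$ eigenspaces of $\gamma$. The image of an
admissible projection $B$ is the graph of a unitary $\Phi(B):\cH_+\to\cH_-$,
and its kernel is the graph of $-\Phi(B)$. Differences of such unitaries are
compact. Choose paths $F_1$, $F_2$ as above with
\[
F_1(0)=F_2(0)=1,\qquad F_1(1)=\Phi(Q)\Phi(P)^*,\qquad
F_2(1)=\Phi(P)\Phi(\cP_M)^* .
\]
The triple index \cite[Definition 6.8]{KL} is\footnote{The three projections
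enter as they stand. A footnote in \cite{DZ} mentions a complement in the
first argument. In their proof this complement is applied to the Calder\'on
projection of the cylinder, which is $1-Q$ modulo compact operators. One
cannot use $1-Q$ itself, since $(1-Q,P)$ is not a Fredholm pair when
$\dim X>0$.}
\begin{equation}\label{tau}
\tau_\mu(Q,P,\cP_M)=\wind(F_1F_2)-\wind(F_1)-\wind(F_2).
\end{equation}

\subhead{d). The statement}

Let $R^{TM}$ and $R^E$ be the curvatures, and put
\begin{gather*}
\widehat A(R)={\det}^{1/2}\left(\frac{R/2}{\sinh(R/2)}\right),\qquad
\ch(g)=\sum_{k\ge0}\frac{k!}{(2k+1)!}\Tr\left[(g^{-1}dg)^{2k+1}\right],\\
I(g)=\left(\frac1{2\pi i}\right)^{n+1}\int_M\widehat A\left(R^{TM}\right)
\Tr\left[\exp\left(-R^E\right)\right]\ch(g).
\end{gather*}

\begin{theo}[Dai-Zhang {\cite[Theorems 2.3 and 5.5]{DZ}}]\label{main}
For every smooth map $g:M\to U(N)$, the operator $T^E_g(L)$ is Fredholm, and
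\begin{equation}\label{formula}
\ind T^E_g(L)=-I(g)-\reta(X,g)+\tau_\mu\left(gPg^{-1},P,\cP_M\right).
\end{equation}
\end{theo}

\section{Spectral flow and $\eta$-invariants under bounded perturbations}

In a) we express the Toeplitz index as a spectral flow. In b) we compute the
change of a truncated $\eta$-invariant under a perturbation supported in the
interior. Throughout, $A$ is a self-adjoint operator with discrete spectrum
whose eigenvalue counting function grows at most polynomially, $V$ is bounded
and self-adjoint, and $A_t=A+tV$.

\subhead{a). Spectral flow as an index}

We can divide $[0,1]$ into finitely many intervals $[t_0,t_1]$, each with a
number $\delta>0$ such that $-\delta$ is not an eigenvalue of $A_t$ for
$t\in[t_0,t_1]$. The numbers $\delta$ may be taken as small as we wish. If
$m(t)$ is the number of eigenvalues of $A_t$ in $(-\delta,0)$, then
\begin{equation}\label{local}
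\sfl(A_{t_0},A_{t_1})=m(t_0)-m(t_1).
\end{equation}

\begin{lem}\label{index}
The operator $\Pi(A_1):\im\Pi(A_0)\to\im\Pi(A_1)$ is Fredholm of index
$-\sfl(A_0,A_1)$. If $A$, $A'$, $A''$ differ by bounded self-adjoint
operators, then
\begin{equation}\label{cocycle}
\sfl(A,A'')=\sfl(A,A')+\sfl(A',A'').
\end{equation}
\end{lem}

\begin{proof}
If $\mu\in{\bf R}$ is an eigenvalue of neither $A_s$ nor $A_t$, then
\[
1_{(\mu,\infty)}(A_t)-1_{(\mu,\infty)}(A_s)=\frac{s-t}{2\pi}\int_{\bf R}
(A_t-\mu+iy)^{-1}V(A_s-\mu+iy)^{-1}dy .
\]
The integral converges in norm and has compact integrand. So the projections
$\Pi(A_t)$ differ by compact operators, and $1_{(-\delta,\infty)}(A_t)$ is
norm continuous on $[t_0,t_1]$.

For projections with compact differences, the index of
$\Pi':\im\Pi\to\im\Pi'$ is additive, and it vanishes if $\|\Pi-\Pi'\|<1$.
Since $\Pi(A_t)$ has codimension $m(t)$ in $1_{(-\delta,\infty)}(A_t)$, the
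interval $[t_0,t_1]$ contributes $m(t_1)-m(t_0)$ to the index. The first
assertion follows from \eqref{local}, and the second from the additivity of
the index.
\end{proof}

The unitary $g$ maps $\im\Pi(D_M(P))$ onto $\im\Pi(gD_M(P)g^{-1})$. By
\eqref{conj} and Lemma \ref{index}, $T^E_g(L)$ is therefore Fredholm, with
\begin{equation}\label{toeplitz}
\ind T^E_g(L)=\sfl\big(D_M(Q),\,gD_M(P)g^{-1}\big).
\end{equation}

\subhead{b). Truncated $\eta$-invariants}

For $\ve>0$, set
\[
\xi_\ve(A)=\sum_k h_\ve(\lambda_k),\qquad
h_\ve(\lambda)=1_{[0,\infty)}(\lambda)-\sqrt{\frac\ve\pi}
\int_{-\infty}^\lambda e^{-\ve y^2}dy .
\]
The function $h_\ve$ decreases rapidly, is odd away from $0$, and has
$h_\ve(0)=\frac12$. Applying the fundamental theorem of calculus to each
$\lambda_k(t)$ and summing, we get
\begin{equation}\label{getzler}
\xi_\ve(A_1)-\xi_\ve(A_0)=\sfl(A_0,A_1)-\sqrt{\frac\ve\pi}\int_0^1
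\Tr\left[e^{-\ve A_t^2}V\right]dt .
\end{equation}

\begin{lem}\label{abel}
If $\xi_\ve(D^\psi_Z(Q))$ converges as $\ve\to0$, its limit is
$\reta(D^\psi_Z(Q))$.
\end{lem}

\begin{proof}
Write $A=D^\psi_Z(Q)$. For large ${\rm Re}\,s$, termwise integration gives
\[
\frac{\Gamma(\frac{s+1}2)}{2\sqrt\pi}\,\eta(A,s)=\frac s2\int_0^\infty
\ve^{s/2-1}\left(\xi_\ve(A)-\tfrac12\dim\ker A\right)d\ve .
\]
The bracket decays exponentially as $\ve\to\infty$ and has a limit as
$\ve\to0$. Hence the identity extends to ${\rm Re}\,s>0$, and the right hand
side tends to that limit as $s\downarrow0$. The left hand side tends to
$\frac12\eta(A,0)$.
\end{proof}

Our third quoted fact is the local index theorem on closed manifolds of odd
dimension (\cite[Section 2]{BF}, \cite[Section 2]{G}).

\begin{itemize}
\item[(C)] Let $Y$ be a closed spin Riemannian manifold of dimension $2n+1$.
Let $\nabla+t\alpha$ be Hermitian connections on a bundle $E'$ over $Y$, with
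curvatures $R_t$ and twisted Dirac operators $D_t$. As $\ve\to0$, the number
$\sqrt{\ve/\pi}\int_0^1\Tr[e^{-\ve D_t^2}c(\alpha)]\,dt$ tends to
\[
\cs(\nabla,\alpha)=\left(\frac1{2\pi i}\right)^{n+1}\int_Y
\widehat A\left(R^{TY}\right)\int_0^1\Tr\left[\alpha\exp(-R_t)\right]dt .
\]
\end{itemize}

The next result transfers (C) to any operator that agrees with $D_0$ near the
support of $\alpha$. The boundary conditions play no role in it.

\begin{prop}\label{interior}
In the situation of {\rm (C)}, let $\Omega\subset Y$ be an open set containing
the support of $\alpha$. Suppose that the Hilbert space of $A$ contains
$L^2(\Omega,S(TY)\otimes E')$ as a closed subspace, and that $A$ extends
$D_0|_{C_c^\infty(\Omega)}$. Let $V$ be $c(\alpha)$ on this subspace and zero
on its orthogonal complement. Then
\[
\lim_{\ve\to0}\big(\xi_\ve(A+V)-\xi_\ve(A)\big)=\sfl(A,A+V)-\cs(\nabla,\alpha).
\]
\end{prop}

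\begin{proof}
Choose $r>0$ such that the closed $r$-neighborhood of ${\rm supp}\,\alpha$
lies in $\Omega$. Let $u\in C_c^\infty(\Omega)$. By finite propagation speed
on $Y$, the section $w(s)=e^{isD_t}c(\alpha)u$ lies in $C_c^\infty(\Omega)$
for $|s|\le r$. So it solves $w'=iA_tw$, and since $A_t$ is self-adjoint,
$w(s)=e^{isA_t}Vu$. By Fourier inversion, $f(A_t)V$ and $f(D_t)c(\alpha)$ are
the same operator on $L^2(\Omega)$, extended by zero, whenever $f$ is a
Schwartz function whose Fourier transform is supported in $[-r,r]$. In
particular they have the same trace.

Take $\chi\in C_c^\infty(-r,r)$ equal to $1$ near $0$, and put
\[
f_\ve(\lambda)=\frac1{\sqrt{4\pi\ve}}\int_{\bf R}\chi(s)e^{-s^2/4\ve}
e^{is\lambda}ds .
\]
As $\ve\to0$, the difference $e^{-\ve\lambda^2}-f_\ve(\lambda)$ tends to $0$
in the Schwartz space, because its Fourier transform does. By the polynomial
bound on the number of eigenvalues, it follows that
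\[
\Tr\left[e^{-\ve A_t^2}V\right]-\Tr\left[e^{-\ve D_t^2}c(\alpha)\right]
\longrightarrow0
\]
uniformly in $t\in[0,1]$. Now apply \eqref{getzler} and (C).
\end{proof}

\section{The rotation, the Maslov triple index and the index of the Toeplitz
operator}

In this section $g$ is independent of $x$ on $[0,\ell)\times X$ for some
$\ell\in(a,1)$. This covers the hypothesis of \cite[Theorem 2.3]{DZ}. We
construct the rotation in a), compute its spectral flow in b), and prove
\eqref{formula} in c).

\subhead{a). Exchanging the two collars}

Let $W=Z\sqcup M$. It contains two copies of $[0,\ell)\times X$, and we regard
a section over these as a ${\bf C}^2$-valued section over one copy. Choose a
smooth function $\theta(x)$ equal to $\pi/2$ near $[0,a]$ and to $0$ near
$\ell$. Put
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \rho_t=e^{t\theta J},\qquad
O_t=e^{t\pi J/2},\qquad V=\theta'\gamma J .
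\]
Extend $\rho_t$ by the identity, and $V$ by zero, to the rest of $W$. Then
$\rho_t$ is unitary on $L^2(W)$, preserves $H^1(W)$, and satisfies
$\rho_t^{-1}D\rho_t=D+tV$. Consider the operators
\[
A_t=\big(D_Z(Q)\oplus D_M(P)\big)+tV,\qquad
A^\psi_t=\big(D^\psi_Z(Q)\oplus D_M(P)\big)+tV .
\]
They all have the same domain. The conjugate $\rho_tA_t\rho_t^{-1}$ is $D$
with the boundary condition
\[
B_t=O_t(Q\oplus P)O_t^{-1}
\]
on the two copies of $\{x=0\}$, and with $1-P$ at the far end of $Z$. Since
$\rho_1=J$ for $x\le a$, conjugation by $\rho_1$ exchanges the two boundary
conditions and moves the term $\psi c(\beta)$ from $Z$ to $M$:
\begin{equation}\label{swap}
\rho_1A_1\rho_1^{-1}=D_Z(P)\oplus D_M(Q),\qquad
\rho_1A^\psi_1\rho_1^{-1}=D_Z(P)\oplus D^\psi_M(Q).
\end{equation}

\begin{lem}\label{cyl}
The operator $D_Z(P)$ is invertible, and $\xi_\ve(D_Z(P))=0$.
\end{lem}

\begin{proof}
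Expand $u\in\ker D_Z(P)$ in joint eigenvectors of $D_X$ and $P$. Each
coefficient is a multiple of an exponential in $x$ and vanishes at $x=0$ or at
$x=1$. So $u=0$. The involution $2P-1$ preserves the domain of $D_Z(P)$,
commutes with $D_X$ and anticommutes with $\gamma$. Hence it anticommutes with
$D_Z(P)$, and the spectrum is symmetric.
\end{proof}

\subhead{b). The spectral flow of the rotation}

Put $C=P\oplus\cP_M$, and define $\Phi$ on $\cH\oplus\cH$ as on $\cH$. Note
that $B_t-C$ has order $-1$, because $O_t$ commutes with $P\oplus P$.

\begin{lem}\label{maslov}
We have $\sfl(A_0,A_1)=-\wind\big(\Phi(B_t)\Phi(C)^*,\ 0\le t\le1\big)$.
\end{lem}

\begin{proof}
Closed components of $M$ give a summand of $A_t$ that is independent of $t$,
so we discard them. Let $\mathcal D$ be the space of $H^1$ sections over $W$
satisfying the boundary condition at the far end of $Z$. Write
$bu\in\cH\oplus\cH$ for the boundary value at $x=0$, and use superscripts
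$\pm$ for components in the $\pm i$ eigenspaces of $\gamma$. With inner
products linear in the first variable, Green's formula on $\mathcal D$ is
\begin{equation}\label{green}
\langle Du,v\rangle-\langle u,Dv\rangle
=-i\left(\langle b^+u,b^+v\rangle-\langle b^-u,b^-v\rangle\right).
\end{equation}

We first describe the boundary values of solutions of $Du=\lambda u$. The
operator $G=D_Z(P)\oplus D_M(\cP_M)$ is invertible by Lemma \ref{cyl} and (B).
Let $K:\im C\to L^2(W)$ be the direct sum of $f\mapsto e^{-xD_X}f$ and the
Poisson operator of $M$. For small real $\lambda$ and $f\in\im C$, set
\[
K_\lambda f=Kf+\lambda(G-\lambda)^{-1}Kf,\qquad
\Gamma_\lambda f=f+\lambda\,b\,(G-\lambda)^{-1}Kf .
\]
These operators are bounded and analytic in $\lambda$. Moreover
$K_\lambda=G(G-\lambda)^{-1}K$ is injective, $\Gamma_\lambda-\Gamma_0$ is
compact, and $C\Gamma_\lambda f=f$. For $f$ in the dense subspace
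$H^{1/2}\cap\im C$, the section $K_\lambda f$ is the unique $u\in\mathcal D$
with $Du=\lambda u$ and $Cbu=f$, and its boundary value is $\Gamma_\lambda f$.

Since $\Gamma_0^+$ is invertible, we may define, for small $\lambda$,
\[
S_\lambda=\Gamma^-_\lambda(\Gamma^+_\lambda)^{-1},\qquad
N_\lambda=K_\lambda(\Gamma^+_\lambda)^{-1}.
\]
Then $S_0=\Phi(C)$, and $S_\lambda-S_0$ is compact. By \eqref{green} and
density,
\[
S_\mu^*S_\lambda=1-i(\lambda-\mu)N_\mu^*N_\lambda .
\]
Thus $S_\lambda$ is an isometry close to $S_0$, hence unitary, and
$S_\lambda^*\partial_\lambda S_\lambda=-iN_\lambda^*N_\lambda$. The unitaries
$F(t,\lambda)=\Phi(B_t)S_\lambda^*$ differ from $1$ by compact operators, and
\begin{equation}\label{mono}
-iF^*\partial_\lambda F=S_\lambda N_\lambda^*N_\lambda S_\lambda^*
\quad\mbox{is positive on every nonzero vector.}
\end{equation}

If $B_t\Gamma_\lambda f=0$, then $f=(C-B_t)\Gamma_\lambda f$ lies in $H^1$. So
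$K_\lambda$ maps $\ker(B_t\Gamma_\lambda)$ isomorphically onto the
$\lambda$-eigenspace of $\rho_tA_t\rho_t^{-1}$. Since $\ker B_t$ is the graph
of $-\Phi(B_t)$, we obtain
\begin{equation}\label{kernels}
\dim\ker(A_t-\lambda)=\dim\ker\big(S_\lambda+\Phi(B_t)\big)
=\dim\ker\big(1+F(t,\lambda)\big).
\end{equation}

Now take $[t_0,t_1]$ and a small $\delta$ as in \eqref{local}, and consider
$F$ on the rectangle $[t_0,t_1]\times[-\delta,0]$. By \eqref{kernels}, the
side $\lambda=-\delta$ has winding number zero. By \eqref{mono} and first
order perturbation theory, eigenvalues of $F$ pass through $-1$
counterclockwise with nonzero speed as $\lambda$ increases. Those that end at
$-1$ have not yet crossed $e^{i(\pi+0)}$. So, by \eqref{kernels}, the side
$t=t_j$ has winding number $m(t_j)$. By homotopy invariance, the side
$\lambda=0$ has winding number $m(t_1)-m(t_0)=-\sfl(A_{t_0},A_{t_1})$. Summing
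over the intervals proves the lemma.
\end{proof}

\begin{prop}\label{triple}
We have $\sfl(A_0,A_1)=-\tau_\mu(Q,P,\cP_M)$.
\end{prop}

\begin{proof}
With $F_1$, $F_2$ as in \eqref{tau}, consider on $[0,1]^2$ the unitaries
\[
U(t,s)=O_t\big(F_1(s)\oplus1\big)O_t^{-1}\big(1\oplus F_2(s)\big).
\]
They differ from $1$ by compact operators, and
\[
U(t,0)=1,\qquad U(0,s)=F_1(s)\oplus F_2(s),\qquad
U(1,s)=1\oplus F_1(s)F_2(s).
\]
We have $\Phi(B_t)=O_t(\Phi(Q)\oplus\Phi(P))O_t^{-1}$, and $O_t$ commutes with
$\Phi(P)\oplus\Phi(P)$. Hence $U(t,1)=\Phi(B_t)\Phi(C)^*$. By homotopy
invariance, this last path has winding number
$\wind(F_1F_2)-\wind(F_1)-\wind(F_2)$. Now use \eqref{tau} and Lemma
\ref{maslov}.
\end{proof}

\subhead{c). Proof of the index formula}

We apply Proposition \ref{interior} twice, with $Y$ the double of $M$. The
bundles and connections are products near $X$, so they extend to $Y$.

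First take $A=A^\psi_0$, $\Omega=(a,\ell)\times X$,
$E'=E\otimes{\bf C}^N\otimes{\bf C}^2$, $\nabla=\nabla^E$ and
$\alpha=J\,d\theta$. This is permitted since $\psi=0$ on $\Omega$. Here
$R_t=R^E$ and $\Tr J=0$, so $\cs(\nabla,\alpha)=0$. By \eqref{swap} and Lemma
\ref{cyl}, as $\ve\to0$,
\begin{equation}\label{first}
\xi_\ve\big(D^\psi_M(Q)\big)-\xi_\ve\big(D_M(P)\big)-\xi_\ve\big(D^\psi_Z(Q)\big)
\longrightarrow\sfl\big(A^\psi_0,A^\psi_1\big).
\end{equation}

Next take $A=D^\psi_M(Q)$, $\Omega=M\setminus X$, $E'=E\otimes{\bf C}^N$,
$\nabla=\nabla^E+\psi\beta$ and $\alpha=(1-\psi)\beta$. By \eqref{conj},
$A+c(\alpha)=gD_M(P)g^{-1}$. Since $d\beta=-\beta^2$, we have
\[
R_t=R^E+df\wedge\beta-f(1-f)\beta^2,\qquad f=\psi+t(1-\psi).
\]
On $[0,\ell)\times X$ the forms $R^{TM}$, $R^E$ and $\beta$ are pulled back
from $X$. So every term of the integrand of $\cs(\nabla,\alpha)$ that contains
$dx$ has a factor $\Tr[\beta^{2k}]$ with $k\ge1$, and these traces vanish.
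Thus this region contributes nothing to $\cs(\nabla,\alpha)$. It also
contributes nothing to $I(g)$. Elsewhere $\psi=0$, and since
$\beta=-g(g^{-1}dg)g^{-1}$,
\[
\int_0^1\Tr\left[\beta\,e^{t(1-t)\beta^2}\right]dt
=\sum_{k\ge0}\frac{k!}{(2k+1)!}\Tr\left[\beta^{2k+1}\right]=-\ch(g).
\]
Hence $\cs(\nabla,\alpha)=-I(g)$, and
\begin{equation}\label{second}
\xi_\ve\big(D_M(P)\big)-\xi_\ve\big(D^\psi_M(Q)\big)\longrightarrow
\sfl\big(D^\psi_M(Q),gD_M(P)g^{-1}\big)+I(g).
\end{equation}

Add \eqref{first} and \eqref{second}. The terms $\xi_\ve$ on $M$ cancel, and
Lemma \ref{abel} gives
\begin{equation}\label{sum}
-\reta\big(D^\psi_Z(Q)\big)=I(g)+\sfl\big(A^\psi_0,A^\psi_1\big)
+\sfl\big(D^\psi_M(Q),gD_M(P)g^{-1}\big).
\end{equation}
By \eqref{cocycle}, we may compute $\sfl(A^\psi_0,A^\psi_1)$ along the route
$A^\psi_0,A_0,A_1,A^\psi_1$. With Proposition \ref{triple} and \eqref{swap},
this yields
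\[
\sfl\big(A^\psi_0,A^\psi_1\big)=-\sfl\big(D_Z(Q),D^\psi_Z(Q)\big)
-\tau_\mu(Q,P,\cP_M)+\sfl\big(D_M(Q),D^\psi_M(Q)\big).
\]
Insert this into \eqref{sum}. The two terms on $Z$ combine to $\reta(X,g)$ by
\eqref{eta}. The two spectral flows on $M$ add up to $\ind T^E_g(L)$ by
\eqref{cocycle} and \eqref{toeplitz}. Therefore
\[
-\reta(X,g)=I(g)-\tau_\mu(Q,P,\cP_M)+\ind T^E_g(L),
\]
which is \eqref{formula}. \qed

\section{The general case and some remarks}

In a) we finish the proof of Theorem \ref{main}. In b) we note some
consequences and check the signs in an example.

\subhead{a). Maps that are not of product type}

Let $g$ be arbitrary. Choose $\ell\in(a,1)$ and a smooth map
$r:[0,1)\to[0,1)$ with $r=0$ on $[0,\ell]$ and $r(x)=x$ near $1$. Put
$g_s(x,y)=g((1-s)x+sr(x),y)$ on the collar and $g_s=g$ elsewhere. Then $g_0=g$,
and Section 4 applies to $g_1$.

All the maps $g_s$ agree on $X$. So $Q$, $\reta(X,g_s)$ and the triple index
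do not depend on $s$. The $T^E_{g_s}(L)$ form a norm continuous family of
Fredholm operators between fixed spaces, so their index is constant. Finally,
regard the family $g_s$ as one map on $[0,1]\times M$. The corresponding
integrand of $I$ is a closed form of degree $2n+1$. Its restriction to
$[0,1]\times X$ is pulled back from $X$ and so vanishes. By Stokes' theorem,
$I(g_0)=I(g_1)$. This proves Theorem \ref{main} for all $g$. \qed

\subhead{b). Remarks}

\begin{rk}
We did not assume that $\reta(X,g)$ is independent of $\psi$. In the setting
of Theorem \ref{main} this follows from \eqref{formula}, as does the
integrality of $I(g)+\reta(X,g)$; compare
\cite[Proposition 5.1 and Corollary 2.6]{DZ}.
\end{rk}

\begin{rk}
The spin structure matters only for the form of the integrand in (C). The
proof applies unchanged to spin$^c$ Dirac operators and to other Dirac
operators of Clifford connections that are products near the boundary, with
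$E$ replaced by the locally defined twisting bundle.
\end{rk}

\begin{rk}
All the terms can be computed separately on an interval. Let $M=[0,3]$ and
$D=-i\,d/dy$, and let $P$ be the condition $u(3)=e^{2\pi ip}u(0)$. Let
$g=e^{2\pi i\chi}$ with $\chi(3)-\chi(0)=q$. Then $I(g)=q$, and
\eqref{toeplitz} gives $\ind T^E_g(L)=\lfloor p\rfloor-\lfloor p+q\rfloor$. The
spectrum of $D_Z(Q)$ is $\pi(q+\frac12+{\bf Z})$, so
$\reta(X,g)=\lfloor q+\frac12\rfloor-q$. In \eqref{tau} we may take
$F_1(s)=e^{-2\pi iqs}$ and $F_2(s)=e^{2\pi i(1/2-p)s}$, which gives
$\tau_\mu=\lfloor p\rfloor+\lfloor q+\frac12\rfloor-\lfloor p+q\rfloor$. These
values satisfy \eqref{formula} for all real $p$ and $q$, including those for
which the operators have kernels.
\end{rk}

\end{document}
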